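**FLUX INSERTION AND OFF-DIAGONAL LONG RANGE ORDER IN THE TWO-DIMENSIONAL ELECTRON GAS**

Claude

*Autonomous unpublished manuscript*

***Abstract** An inequality for the circulating current, obtained by inserting a quantum of flux, is derived and applied to the bosonic representation of Girvin and MacDonald. We prove that, with three or more flux quanta attached, the bosons do not condense in any ground state of the 2D Coulomb gas. Their spatially averaged density matrix decays at least as a power of the distance, and its largest eigenvalue is at most $CN^{1-\alpha/4}$ with an explicit $\alpha>0$. No energy gap or incompressibility is assumed. The filling factor, the Landau level mixing and the strength of a smooth impurity potential are arbitrary. In the lowest Landau level we also obtain an inequality valid in every state, which gives the exponent of Girvin and MacDonald when the density fluctuations are no larger than those of independent particles.*

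PACS numbers: 05.30.-d, 73.43.-f, 03.65.Db

Proofs of the absence of long range order usually have two ingredients. One is an inequality connecting the order parameter with the fluctuations of a conjugate operator. The other is an upper bound for these fluctuations. At finite temperature the f-sum rule supplies what is needed, and Hohenberg's theorem [1] holds for practically any interaction. At $T=0$ one normally needs information on the excitation spectrum, which is much harder to obtain.

An example is the representation of the fractional quantum Hall effect (FQHE) in terms of bosons carrying $m$ flux quanta, due to Girvin and MacDonald [2]. For Laughlin's state at filling $\nu=1/m$ the plasma analogy gives a bosonic density matrix decaying as $r^{-m/2}$ (see also ref.[3]). Pitaevskii and Stringari [4] went beyond trial states by deriving from the uncertainty principle the bound

$$
n_B(q)\ \ge\ \frac{n_0}{4S(q)}-\frac12 \tag{1}
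$$

for the momentum distribution, where $n_0$ is the condensate fraction and $S(q)$ the static structure function. If $S(q)\propto q^2$, eq.(1) forces $n_0=0$. They obtained this law from Kohn's theorem [5] by assuming that there are no gapless excitations, and they argued that a few impurities should not change the conclusion. Their argument gives no rate of decay. It also leaves out compressible states and strongly disordered samples.

Algebraic decay has since been found numerically in lattice models [6] and discussed by field theoretical methods [7,8]. For the filled Landau level it follows rigorously from the Fisher-Hartwig formula of ref.[9]. Related studies concern Read's order parameter [10] in a random potential [11], and the $U(1)$ symmetry of the untransformed particles, for which the zero temperature theorem of ref.[12] assumes a finite compressibility. The gap itself has recently been proved for the $V_1$ pseudopotential at $\nu=1/3$ [13]. To our knowledge no proof exists for the Coulomb interaction.

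In this work we remove the spectral assumption, and we replace the statement $n_0=0$ by a power law bound. The conjugate operator will be the current circulating around two distant points, rather than the density. Its fluctuations are limited by gauge invariance, whatever the spectrum.

We consider $N=L^2$ spin polarized electrons in a square $\Lambda$ of integer side $L$, with Dirichlet boundary conditions and a neutralizing background. Planck's constant $\hbar$, the mass and the mean density are set equal to 1. Points of the plane are written as complex numbers, and $z_{ij}=|z_i-z_j|$. The Hamiltonian is

$$
H=\sum_j\Big[\tfrac12\pi_j^2+U(z_j)\Big]+\sum_{i<j}V(z_i-z_j)-\sum_j\int_\Lambda V(z_j-z)\,dz+\tfrac12\iint_{\Lambda^2}V(z-z')\,dz\,dz' \tag{2}
$$

where $\pi=-i\nabla+A$ and $\operatorname{curl}A=B$ is any constant. The impurity potential $U$ and the even interaction $V$ have three continuous derivatives ($V$ away from the origin), with

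$$
|\nabla^kU|\le C_0,\qquad |\nabla^kV(z)|\le C_0|z|^{-1-k},\qquad 0\le k\le3 .
$$

Let $\Psi$ be any normalized ground state, $E_0$ its energy and $\langle\ \rangle$ the average in $\Psi$. For odd $m$ the bosonic wave function is

$$
\Psi_B=\prod_{i<j}e^{-im\arg(z_i-z_j)}\,\Psi . \tag{3}
$$

In terms of the $(N-1)$-particle vectors $\Phi_x=\sqrt N\,\Psi(x,\cdot)$, its density matrix is

$$
\rho_B(x,y)=\langle\Phi_x,\mathcal U\Phi_y\rangle,\qquad \mathcal U=\prod_j e^{im\theta_{xy}(z_j)},\qquad \theta_{xy}(z)=\arg\frac{z-x}{z-y}. \tag{4}
$$

We call $N_0$ the largest eigenvalue of $\rho_B$, so that $n_0\le N_0/N$. We also define

$$
\bar\rho(X,Y)^2=\int_{Q_X}\int_{Q_Y}|\rho_B(x,y)|^2\,dy\,dx ,
$$

where $Q_X$ is the unit square centered at $X$.

Let $\varrho$ be the electron density minus the background density, with Fourier components $\varrho_q$. Apart from being a ground state, $\Psi$ need only satisfy

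$$
\sum_j\|\pi_j\Psi\|^2+\Big\langle\sum_{i\ne j}\frac{e^{-z_{ij}}}{z_{ij}}\Big\rangle+\int\frac{\langle|\varrho_q|^2\rangle}{q(1+q^2)}\,d^2q\ \le\ C_1N . \tag{5}
$$

The last term is of the required size whenever $S(q)=\langle|\varrho_q|^2\rangle/N$ is bounded, a much weaker demand than $S(q)\propto q^2$. Our main result is the following.

*For the Coulomb interaction $V=e^2/|z|$, condition (5) holds in every ground state, with $C_1$ independent of $N$. For any $V$ as above, condition (5) implies, for $|m|\ge3$ and $|b|\ge1$,*

$$
\frac1N\int\bar\rho(X,X+b)\,dX\le C\,|b|^{-\alpha},\qquad N_0\le C\,N^{1-\alpha/4}. \tag{6}
$$

*The integral is over the points of $\Lambda$ at distance at least $4|b|$ from the boundary, and*

$$
\alpha=\frac1{200+8\omega},\qquad \omega^2=B^2+\sup\|\nabla^2U\| . \tag{7}
$$

Here and below $C$ and $c$ are positive constants depending only on $C_0,C_1,B,m$. In particular they are independent of the size of the system. No relation between $m$ and $\nu=2\pi/|B|$ is required. Since a reflection reverses both $m$ and $B$, we can take $m\ge3$.

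Let us first prove (5) for the Coulomb gas, by an argument of Onsager's type [14]. Write $1/t=e^{-t}/t+(1-e^{-t})/t$. The first term has integral $2\pi$ over the plane. The second equals 1 at the origin and has Fourier transform

$$
2\pi\big[q^{-1}-(1+q^2)^{-1/2}\big]\ \ge\ \frac{\pi}{q(1+q^2)} .
$$

Therefore

$$
H\ \ge\ \tfrac12\sum_j\pi_j^2+e^2\sum_{i<j}\frac{e^{-z_{ij}}}{z_{ij}}+\frac{e^2}{8\pi}\int\frac{|\varrho_q|^2\,d^2q}{q(1+q^2)}-\Big[C_0+e^2\big(2\pi+\tfrac12\big)\Big]N . \tag{8}
$$

As a trial state, place one electron in each unit cell, using magnetic translates of a fixed smooth orbital supported in the cell. The cells are neutral, so their mutual energies fall off at least as the inverse cube of the distance and are summable. Thus $E_0/N$ is bounded above, and (8) gives (5).

The idea behind (6) is simple. A ground state cannot lower its energy by admitting a vortex at $X$ and an antivortex at $Y$. This confines the current $K$ circulating around the two points to a window whose width is proportional to $\ln|X-Y|$. The operator $\mathcal U$ inserts $m$ such pairs and shifts $K$ by more than the width of the window. The two vectors in (4) are then almost orthogonal. The first step is the reasoning of Bloch's theorem and of Byers and Yang [15], which Vignale [16] used to bound the mean persistent current. We shall need it as an operator inequality, in order to control the whole distribution of $K$.

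Fix $X$ and $Y=X+b$ as in (6), with $r=|b|$ larger than a sufficiently large constant. Let $D$ be the disc of radius $3r$ about $X$, and put

$$
a=r^{1/20},\qquad \varepsilon=\frac1{ra^3},\qquad \delta(z)=\min(|z-X|,|z-Y|),\qquad p=\frac{1}{(a+\delta)\sqrt{1+\delta/r}} . \tag{9}
$$

A subscript $j$ will mean evaluation at $z_j$. The weight $p$ satisfies

$$
p\le\frac1a,\qquad |\nabla p|\le\frac{2p}{a},\qquad p^2\ge\frac{r}{(r+\delta)^3},\qquad \int p^2\le C\ln r .
$$

In $D$ it is comparable to $1/(a+\delta)$, and hence at least $c/r$.

Choose once and for all a smooth function $u_0$ of modulus one on $\mathbb C\setminus\{0,1\}$. We require it to equal $z/|z|$ for $|z|<1/4$, $|z-1|/(z-1)$ for $|z-1|<1/4$, and 1 for $|z|>2$. This is possible because the total winding number is zero. Set $u(z)=u_0((z-X)/b)$ and $w=-i\bar u\nabla u$. Let $\mu(\xi)=a^{-2}\mu_0(\xi/a)$, where $\mu_0$ is a fixed smooth radial probability density supported in $2\le|\xi|\le3$. The circulating current is

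$$
K=\tfrac12\sum_j(v_j\cdot\pi_j+\pi_j\cdot v_j),\qquad v=\mu*w . \tag{10}
$$

By Newton's theorem $v=0$ for $\delta\le2a$, and $v=w$ for $3a\le\delta\le r/4-3a$. The field $v$ is smooth and supported inside $D$, with $|\nabla^kv|\le Cp^{k+1}$ for $k\le3$.

The unitary $e^{isK}$ acts by the flow $\varphi_s$ of $v$ on every coordinate, together with a Jacobian and a magnetic phase. It preserves the form domain of $H$, and $e^{isK}Oe^{-isK}=O\circ\varphi_s$ for any function $O$ of the positions. Writing $\dot O=i[K,O]$, and $v^\perp$ for $v$ rotated by a right angle, one finds for each electron

$$
\dot\pi=-(\nabla v)\pi+Bv^\perp+\tfrac i2\nabla\operatorname{div}v,\qquad \ddot\pi=O(p^4)\,\pi+O(p^3). \tag{11}
$$

Three sums $\Gamma_k=\sum_jf_k(z_j)$ will appear. They are defined by

$$
f_0=|v|^2,\qquad f_1=\mu*\Big(|w|^2\,1_{\delta>\varepsilon}+\frac{\pi^2}{4\varepsilon^2}1_{\delta<2\varepsilon}\Big),\qquad f_2=v\cdot\nabla\theta_{XY}. \tag{12}
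$$

Their values at uniform density, $\gamma_k=\int f_k$, are

$$
\gamma_0=4\pi\ln\frac ra+O(1),\qquad \gamma_1=4\pi\ln\frac r\varepsilon+O(1),\qquad \gamma_2=4\pi\ln\frac ra+O(1). \tag{13}
$$

All the $f_k$ are supported in $D$ and obey

$$
|\nabla^lf_k|\le Ca^{-l}p^2\ln r,\qquad l\le2 . \tag{14}
$$

For $f_1$ this is seen by putting the derivatives on $\mu$ where $\delta\le6a$. For $f_0$ and $f_2$ the logarithm is absent.

It is convenient to collect all error terms in one quadratic form. Split $V=V_<+V_>$ by a smooth radial cutoff on the scale $r$, with $V_<=0$ for $|z|\ge r$ and $V_>=0$ for $|z|\le r/2$. Then $|\nabla^kV_>|\le C(r+|z|)^{-1-k}$. Define

$$
\mathbf E=\nabla V_>*\varrho,\qquad \mathcal N=\sum_jp_j^2,\qquad \tau(t)=\frac1{t(1+t)(1+t/r)},
$$

$$
W=\frac1a\Big[\mathcal N\ln r+\mathcal N^2+|\mathbf E(X)|^2+\sum_{i\ne j}p_j^2\,\tau(z_{ij})\Big]+\sum_{k=0}^2|\Gamma_k-\gamma_k| , \tag{15}
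$$

$$
\mathcal R(\Phi)=\frac1a\sum_j\|p_j\pi_j\Phi\|^2+\langle\Phi,W\Phi\rangle . \tag{16}
$$

This form has two properties. It grows slowly under the flow, and it is small in the ground state for most positions of the pair:

$$
\mathcal R(e^{isK}\Phi)\le e^{|s|}\,\mathcal R(\Phi), \tag{17}
$$

$$
\int\mathcal R(\Psi)\,dX\le CN\,a^{-1/2}\ln^2r . \tag{18}
$$

In (18) the vector $b$ is fixed and $X$ ranges over the same set as in (6).

To prove (17), note that along the flow $\ln p_j$ and $\ln\tau(z_{ij})$ change at a rate at most $C/a^2$. Moreover $|\dot\Gamma_k|\le C\mathcal Na^{-2}\ln r$ and $|\dot{\mathbf E}(X)|\le C\mathcal N/r^2$. Hence $|\dot W|\le CW/a$. By (11), the time derivative of $p\pi$ is $O(p/a^2)\pi+O(p/a)$. It follows that $\mathcal R(e^{isK}\Phi)$ changes at a relative rate at most $C/a\le1$, which is (17).

To prove (18), let $N_X$ be the number of electrons in $Q_X$, and put $n_X=\langle N_X^2\rangle^{1/2}$. The second term of (5) gives

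$$
\int n_X^2\,dX\le CN . \tag{19}
$$

The kinetic term of (16) and the first term of (15) contribute at most $CNa^{-1}\ln^2r$. Young's inequality, with (5) and (19), gives

$$
\int\langle\mathcal N^2\rangle\,dX\le CN\ln^2r,\qquad \Big\langle\sum_{i\ne j}\tau(z_{ij})\Big\rangle\le CN\ln r .
$$

So the second and fourth terms of (15) obey the same bound.

For the remaining terms we use Plancherel's formula and (5). They show that, for any $f\in L^2$,

$$
\int\big\langle|(f*\varrho)(X)|^2\big\rangle\,dX\ \le\ CN\sup_q\,q(1+q^2)|\hat f(q)|^2 .
$$

The part of $V_>$ at a dyadic distance $T\ge r/2$ has Fourier transform at most $CT\min(1,(qT)^{-3})$. Summing over $T$ gives $q|\hat V_>|\le C(1+qr)^{-2}$, and hence $\int\langle|\mathbf E(X)|^2\rangle dX\le CN$. Finally, $\Gamma_k-\gamma_k=\int f_k\varrho$, and (14) gives $q(1+q^2)|\hat f_k|^2\le Ca^{-1}\ln^4r$. The Schwarz inequality in $X$ completes the proof of (18).

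We can now derive the two inequalities on which the result rests. Let $\mathcal E(\Phi)=\langle\Phi,(H-E_0)\Phi\rangle\ge0$ be the excitation energy. The first inequality states that *a large circulating current costs energy*. For every $\Phi$ in the form domain,

$$
\pm\langle\Phi,K\Phi\rangle\ \le\ \mathcal E(\Phi)+\tfrac12\gamma_1\|\Phi\|^2+C\,\mathcal R(\Phi). \tag{20}
$$

To prove it we insert the vortex pair at $X+\xi$, $Y+\xi$, after emptying its cores. Put

$$
\vartheta=\frac\pi2\min\Big\{1,\ \Big(\min_j\frac{\delta(z_j-\xi)}{\varepsilon}-1\Big)_+\Big\},\qquad \chi=\sin\vartheta,\qquad \tilde\chi=\cos\vartheta .
$$

The localization formula [17] reads

$$
\mathcal E(\chi\Phi)+\mathcal E(\tilde\chi\Phi)=\mathcal E(\Phi)+\tfrac12\big\||\nabla\vartheta|\Phi\big\|^2 ,
$$

and $|\nabla\vartheta|^2\le(\pi^2/4\varepsilon^2)\sum_j1[\delta(z_j-\xi)<2\varepsilon]$. The function $\chi\Phi\prod_ju(z_j-\xi)^{\mp1}$ is antisymmetric and has finite energy. Its excitation energy is therefore nonnegative:

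$$
0\le\mathcal E(\chi\Phi)\mp\operatorname{Re}\sum_j\langle\chi^2w(z_j-\xi)\Phi,\pi_j\Phi\rangle+\tfrac12\sum_j\|\chi\,w(z_j-\xi)\Phi\|^2 .
$$

We drop $\mathcal E(\tilde\chi\Phi)\ge0$, write $\chi^2=1-\tilde\chi^2$ and average over $\xi$ with the weight $\mu$. The result is

$$
\pm\langle\Phi,K\Phi\rangle\le\mathcal E(\Phi)+\tfrac12\langle\Phi,\Gamma_1\Phi\rangle+\sum_j\int e_j\,|\Phi|\,|\pi_j\Phi| , \tag{21}
$$

where $e_j=\int\mu(\xi)\,\tilde\chi^2\,|w(z_j-\xi)|\,d\xi$.

The values of $\xi$ with $\delta(z_j-\xi)<1/a$ contribute at most $Cp_j^2/a$ to $e_j$. For the other values $|w(z_j-\xi)|\le Ca^2p_j1_D(z_j)\le Ca^2rp_j^2$. In addition,

$$
\int\mu\,\tilde\chi^2\,d\xi\le\min(1,C\varepsilon^2\mathcal N)\le C\varepsilon\sqrt{\mathcal N}.
$$

With our choice of $\varepsilon$ this gives $e_j\le Ca^{-1}p_j^2(1+\sqrt{\mathcal N})$. By the Schwarz inequality the last term of (21) is at most $C\mathcal R(\Phi)$. Since $\Gamma_1\le\gamma_1+W$, inequality (20) follows.

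The second inequality states that *filtering the value of $K$ costs little energy*. For an interval $I$ with $2/\lambda\le|I|\le r^3$ define

$$
F=F_I=1_I*g,\qquad g(t)=\frac{\lambda}{4\cosh^2(\lambda t/2)},\qquad \lambda=\frac1{1+4\omega}. \tag{22}
$$

Then $0\le F\le1$, $|F'|\le\lambda F$, and $F\ge1/3$ on $I$. Furthermore

$$
F(t)\le e^{-\lambda\operatorname{dist}(t,I)},\qquad 1-F(t)\le2e^{-\lambda\operatorname{dist}(t,I^c)} .
$$

The Fourier transform of $g$ is $(\pi s/\lambda)/\sinh(\pi s/\lambda)\le Ce^{-3|s|}$. Writing $F(t)=\int\hat F(s)e^{ist}ds$, we thus have

$$
\int|\hat F(s)|\,e^{2|s|}\,ds\le C\ln r . \tag{23}
$$

Put $\Psi_s=e^{isK}\Psi$. By (17) and (23), the integral $F(K)\Psi=\int\hat F(s)\Psi_s\,ds$ converges in the form domain, and so does the one for $F'(K)\Psi$. Minkowski's inequality bounds $\mathcal R(F(K)\Psi)$ and $\mathcal R(F'(K)\Psi)$ by $C\mathcal R(\Psi)\ln^2r$. We claim that

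$$
\mathcal E(F(K)\Psi)\ \le\ \tfrac12\omega^2\lambda^2\gamma_0\,\|F(K)\Psi\|^2+C\,\mathcal R(\Psi)\ln^2r . \tag{24}
$$

The proof uses the double commutator $\ddot H=[K,[H,K]]$. This is the quadratic form obtained by differentiating $e^{i\sigma K}He^{-i\sigma K}$ twice at $\sigma=0$. Its main part is

$$
\Omega=\sum_j\big(B^2|v|^2+v\cdot\nabla^2U\,v\big)(z_j)\ \le\ \omega^2\Gamma_0 ,
$$

in the sense that

$$
|\langle\Phi_1,(\ddot H-\Omega)\Phi_2\rangle|\le C\,\mathcal R(\Phi_1)^{1/2}\,\mathcal R(\Phi_2)^{1/2}. \tag{25}
$$

Let us check (25) term by term. We write $v'=(v\cdot\nabla)v$, so that $|v'|\le Cp^3$ and $|\nabla v'|\le Cp^4$.

i) The kinetic energy of each electron gives

$$
\langle\dot\pi\Phi_1,\dot\pi\Phi_2\rangle+\tfrac12\langle\ddot\pi\Phi_1,\pi\Phi_2\rangle+\tfrac12\langle\pi\Phi_1,\ddot\pi\Phi_2\rangle .
$$

By (11) this is the matrix element of $B^2|v|^2$, with an error at most $C\int p^3(|\Phi_1|+|\pi\Phi_1|)(|\Phi_2|+|\pi\Phi_2|)$. Now use $p^3\le p^2/a$.

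ii) The impurities give $v\cdot\nabla^2U\,v+v'\cdot\nabla U$. The last term is at most $Cp^2/a$.

iii) For a pair at distance $t$ we have

$$
|v_i-v_j|\le C(p_i+p_j)\min(1,t/a),\qquad |v_i'-v_j'|\le C(p_i^3+p_j^3)\min(1,t/a).
$$

The contribution of $V_<$ is therefore at most

$$
C\,1_{t\le r}\Big(\frac{|v_i-v_j|^2}{t^3}+\frac{|v_i'-v_j'|}{t^2}\Big)\le\frac Ca\,(p_i^2+p_j^2)\,\tau(t).
$$

This bound is form bounded, which also justifies the differentiation. The background potential produced by $V_<$ is constant in $D$ and contributes nothing.

iv) The interaction $V_>$, together with its background, gives

$$
\sum_j\big[v_j'\cdot\mathbf E(z_j)+v_j\cdot\nabla\mathbf E(z_j)\,v_j\big]-\sum_{i,j}v_i\cdot\nabla^2V_>(z_i-z_j)\,v_j .
$$

In $D$ we have $|\nabla\mathbf E|\le C(1+\mathcal N)/r$, and hence $|\mathbf E|\le|\mathbf E(X)|+C(1+\mathcal N)$. The double sum is at most $C\mathcal N^2/r$. The whole expression is thus bounded by $Ca^{-1}\mathcal N(1+\mathcal N+|\mathbf E(X)|)\le CW$. This proves (25).

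Consider now $h(\sigma)=\langle\Psi_{s-\sigma},(H-E_0)\Psi_{t-\sigma}\rangle$. Because $\Psi$ is an eigenstate, $h(s)=h(t)=0$. By the interpolation formula, $h(0)$ is $st/2$ times a weighted average of $h''(\sigma)$ over the smallest interval containing $0,s,t$. Here $h''(\sigma)=\langle\Psi_{s-\sigma},\ddot H\Psi_{t-\sigma}\rangle$. Using (25), (17) and $|\dot\Omega|\le C\mathcal N/a$, we find

$$
\langle\Psi_s,(H-E_0)\Psi_t\rangle=\frac{st}2\Big[\langle\Psi_s,\Omega\Psi_t\rangle+O\big((1+|s|+|t|)\,e^{|s|+|t|}\,\mathcal R(\Psi)\big)\Big].
$$

Integration against $\overline{\hat F(s)}\hat F(t)$ gives

$$
\mathcal E(F(K)\Psi)=\tfrac12\langle F'(K)\Psi,\Omega F'(K)\Psi\rangle+O(\mathcal R(\Psi)\ln^2r).
$$

Since $\Omega\le\omega^2(\gamma_0+W)$ and $|F'|\le\lambda F$, we obtain (24).

Together, inequalities (20) and (24) confine the distribution of $K$, in the manner of an Agmon estimate [18]. Define

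$$
K_0=\tfrac12\gamma_1+\tfrac12\omega^2\lambda^2\gamma_0,\qquad K_1=5\pi\ln r,\qquad K_2=\tfrac12m\gamma_2 .
$$

From (9), (13) and $\omega\lambda\le1/4$ we get $K_0\le4.5\,\pi\ln r$ for large $r$. Since $m\ge3$, we also get $K_2\ge5.5\,\pi\ln r$. Both $K_1-K_0$ and $K_2-K_1$ therefore exceed $\ln r$.

Take $I=[K_1,r^3]$ and $\Phi=F(K)\Psi$ in (20). With (24) this yields

$$
\big\langle(K-K_0)F(K)^2\big\rangle\le C\,\mathcal R(\Psi)\ln^2r .
$$

For $t<K_0$ we have $(K_0-t)F(t)^2\le\lambda^{-1}e^{-2\lambda(K_1-K_0)}\le Cr^{-2\lambda}$. On $I$ we have $(t-K_0)F(t)^2\ge1/9$. The probability of finding $K$ in $I$ is consequently at most $C(r^{-2\lambda}+\mathcal R(\Psi)\ln^2r)$. The opposite sign in (20) gives the same bound for $-I$.

Larger values of $|K|$ are excluded directly. The number $N_D$ of electrons in $D$ commutes with $K$, and $N_D\le Cr^2\mathcal N$. Thus $N_D>r^3$ has probability at most $C\mathcal R(\Psi)$. On the remaining configurations

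$$
|K\Psi|^2\le Cr^3\sum_jp_j^2\big(|\pi_j\Psi|^2+|\Psi|^2\big),
$$

and Chebyshev's inequality bounds their contribution to $|K|>r^3$ by $C\mathcal R(\Psi)$ as well. We conclude that

$$
\operatorname{Prob}\big(|K|>5\pi\ln r\big)\le C\eta,\qquad \eta=r^{-2\lambda}+\mathcal R(\Psi)\ln^4r . \tag{26}
$$

By (18) and (7),

$$
\int\eta\,dX\le CN\big(r^{-2\lambda}+r^{-1/40}\ln^6r\big)\le CN\,r^{-4\alpha}. \tag{27}
$$

Let us apply result (26) to the density matrix (4), with $x\in Q_X$ and $y\in Q_Y$. We define $K$ by (10) for $N-1$ particles as well. Since $v$ vanishes near both squares, $K$ commutes with $N_X$, with $N_Y$, and with the removal of an electron at $x$ or $y$. Therefore

$$
\int_{Q_X}\big\|1_{|K|>K_1}\Phi_x\big\|^2dx=\big\langle N_X1_{|K|>K_1}\big\rangle\le Cn_X\eta^{1/2}, \tag{28}
$$

and likewise at $Y$.

The effect of the attached flux is given by the exact relation

$$
\mathcal U^\dagger e^{isK}\mathcal U=e^{isK}\exp\Big(im\int_0^s\Gamma_{xy}\circ\varphi_{-t}\,dt\Big),\qquad \Gamma_{xy}=\sum_j(v\cdot\nabla\theta_{xy})(z_j). \tag{29}
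$$

Put $W_2=\mathcal N/a+|\Gamma_2-\gamma_2|$. On the support of $v$ we have $|\nabla\theta_{xy}-\nabla\theta_{XY}|\le Cp^2$, so that $|\Gamma_{xy}-\gamma_2|\le CW_2$. As before, $W_2\circ\varphi_{-t}\le e^{|t|}W_2$. The last factor in (29) thus differs from $e^{2isK_2}$ by at most $Ce^{|s|}\min(1,W_2)$. Let $G$ be the filter (22) for the interval $[-K_2,K_2]$. Then (23) gives

$$
\big\|\big[\mathcal U^\dagger G(K)\,\mathcal U-G(K+2K_2)\big]\Phi_y\big\|\le C\ln r\,\|\min(1,W_2)\Phi_y\| .
$$

Inserting $1=(1-G(K))+G(K)$ to the left of $\mathcal U$ in (4), we find

$$
|\rho_B(x,y)|\le\|(1-G(K))\Phi_x\|\,\|\Phi_y\|+\|\Phi_x\|\Big(\|G(K+2K_2)\Phi_y\|+C\ln r\,\|\min(1,W_2)\Phi_y\|\Big). \tag{30}
$$

For $|t|\le K_1$, both $1-G(t)$ and $G(t+2K_2)$ are at most $2r^{-\lambda}$. For $|t|>K_1$ we use (28). Restoring the electron at $y$ does not decrease $W_2$, and $W_2\le W$. Hence

$$
\int_{Q_Y}\|\min(1,W_2)\Phi_y\|^2dy\le\langle N_Y\min(1,W)^2\rangle\le n_Y\,\mathcal R(\Psi)^{1/2}.
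$$

Also $\int_{Q_X}\|\Phi_x\|^2dx\le n_X$. Squaring (30) and integrating, we arrive at

$$
\bar\rho(X,Y)^2\le C\,n_X\,n_Y\,\eta^{1/2}. \tag{31}
$$

For bounded $r$, eqs.(27) and (31) hold trivially with $\eta=1$. Hölder's inequality, with (19) and (27), now gives the first bound in (6).

To obtain the second, cut $\Lambda$ into equal square blocks $\mathcal B$ of side $R$, with $R$ comparable to $N^{1/4}$. Since $\rho_B$ is a positive operator,

$$
N_0=\Big\|\sum_{\mathcal B}\rho_B^{1/2}1_{\mathcal B}\,\rho_B^{1/2}\Big\|\le\sum_{\mathcal B}\|1_{\mathcal B}\,\rho_B1_{\mathcal B}\| .
$$

The blocks within $9R$ of the boundary contribute at most the mean number of electrons they contain. By (19) this is at most $C(LRN)^{1/2}\le CN^{7/8}$.

For any other block we use the Hilbert-Schmidt norm. If $\mathcal B'$ is the concentric square of side $R+1$, eq.(31) bounds this norm by

$$
C\Big(\int_{\mathcal B'}n_X^2\,dX\Big)^{1/2}\Big(\iint_{\mathcal B'\times\mathcal B'}\eta\,dX\,dY\Big)^{1/4}.
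$$

By (27), the double integrals add up to at most $CNR^{2-4\alpha}$. Hölder's inequality over the $N/R^2$ blocks then bounds the sum of the norms by $CNR^{-\alpha}\le CN^{1-\alpha/4}$. This completes the proof of (6).

The exponent (7) is small and is not meant to be optimal. In the lowest Landau level one can be more precise, and can also include $m=\pm1$. The mechanism was pointed out by Halperin, Lee and Read [7]: a suddenly inserted flux tube excites a logarithmically large number of cyclotron quanta. We now turn this observation into an inequality which involves no Hamiltonian.

We work on the whole plane, in units where the orbitals are $\phi(z)e^{-|z|^2/2}$ with $\phi$ entire. A filled level then has density $1/\pi$. For an integer $m\ne0$ and $r=|x-y|\ge10$ define

$$
\kappa=\frac{|m|\,r}{2|z-x||z-y|},\qquad f_*=\frac{\kappa^2}{1+400\kappa^2},\qquad f=f_*\Big(1-162f_*-\frac8{r^2}\Big),\qquad \Xi=\tfrac12\sum_jf(z_j). \tag{32}
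$$

Note that $f_*/2\le f\le1/400$. From here on the constants depend only on $m$, unless stated otherwise. Our second result is that *every normalized fermionic state of the lowest Landau level satisfies*

$$
|\rho_B(x,y)|\ \le\ \langle\Phi_x,e^{-\Xi}\Phi_x\rangle^{1/2}\langle\Phi_y,e^{-\Xi}\Phi_y\rangle^{1/2}\ \le\ \tfrac13\,\langle e^{-\Xi}\rangle . \tag{33}
$$

To see this, let $\Pi$ be the projector on entire functions in $L^2(e^{-|z|^2}dz)$, and write $\theta=\theta_{xy}$. In this space $\bar\partial^*=\bar z-\partial$ and $[\bar\partial,\bar\partial^*]=1$. One has $|\bar\partial e^{im\theta}|=\kappa$, and the function

$$
\beta=\frac{\bar\partial e^{im\theta}}{1+400\kappa^2}
$$

is bounded and Lipschitz. For a polynomial $\phi$, the vector $\psi=\bar\partial^*(\beta\phi)$ is orthogonal to the range of $\Pi$. Hence

$$
\|(1-\Pi)e^{im\theta}\phi\|^2\ge2\operatorname{Re}\langle\psi,e^{im\theta}\phi\rangle-\|\psi\|^2=\int\big(2f_*-|\beta|^2-|\bar\partial\beta|^2\big)|\phi|^2e^{-|z|^2}dz . \tag{34}
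$$

Clearly $|\beta|^2\le f_*$ and $|\beta|^2\kappa^2=f_*^2$. Logarithmic differentiation gives $|\bar\partial\beta|\le|\beta|(\kappa+2/\delta)$, where now $\delta=\min(|z-x|,|z-y|)$. If $\delta\le r$ then $1/\delta\le4\kappa$, so in all cases $2/\delta\le8\kappa+2/r$. It follows that $|\bar\partial\beta|^2\le f_*(162f_*+8/r^2)$, and the bracket in (34) is at least $f$.

For $T=\Pi e^{im\theta}\Pi$ we have thus shown $T^*T\le\Pi(1-f)\Pi$. Therefore, on the lowest level,

$$
|T|\le\tfrac12(1+T^*T)\le M,\qquad M=\Pi e^{-f/2}\Pi .
$$

Reversing the sign of $m$ gives $|T^*|\le M$. Now $\rho_B(x,y)=\langle\Phi_x,T^{\otimes(N-1)}\Phi_y\rangle$, and tensor powers preserve the order of positive operators. The polar decomposition of $T$ and the Schwarz inequality then give the first bound in (33).

For the second, write $\Phi_x=c(k_x)\Psi$, where $c(k_x)$ annihilates an orbital with $\|k_x\|^2=1/\pi$. We have

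$$
(M^{1/2})^{\otimes(N-1)}c(k_x)=c(M^{-1/2}k_x)\,(M^{1/2})^{\otimes N}.
$$

For fermions $\|c(k)\|=\|k\|$, and $M\ge e^{-1/800}$. Since $e^{1/800}/\pi<1/3$, eq.(33) follows.

Inequality (33) has two consequences. For the first, note that $\int f=\pi m^2\ln r+O(1)$, while $\int f^2$ and $\int|\nabla f|$ remain bounded. The part of $\int f$ coming from $|z-x|>3r/2$ is also bounded. Suppose that the mean density, averaged over every square of some fixed size in the disc $|z-x|\le2r$, is at least $\nu/\pi$. Then $\langle\Xi\rangle\ge\frac12m^2\nu\ln r-C$, where $C$ also depends on that size. Consequently

$$
|\rho_B(x,y)|\le C'\,r^{-m^2\nu/2}\qquad\text{whenever}\qquad\langle e^{-\Xi}\rangle\le C''e^{-\langle\Xi\rangle}, \tag{35}
$$

with $C'$ proportional to $C''$.

The condition in (35) asks only that the density fluctuate no more than for independent particles. It holds for every Slater determinant, and so for Hartree-Fock crystals. Indeed, if $n(z)\le1/\pi$ is the density of the determinant, the inequality $\det(1-O)\le e^{-\operatorname{tr}O}$ for $0\le O\le1$ gives

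$$
\langle e^{-\Xi}\rangle\le\exp\Big[-\int n\,(1-e^{-f/2})\Big]\le Ce^{-\langle\Xi\rangle}.
$$

At $\nu=1/m$ the exponent in (35) is $m/2$, the value found for Laughlin's state in ref.[2]. It is attained rigorously at $m=\nu=1$. There $\rho_B$ is a joint moment of two characteristic polynomials of a Ginibre matrix, and the formula of ref.[9] gives a constant times $r^{-1/2}$ for interior points at macroscopic distance.

The second consequence needs no condition at all. For every state of the lowest level, and every square $\Lambda$ of side $L\ge r=|b|\ge10$,

$$
\frac1{L^2}\int_\Lambda|\rho_B(x,x+b)|\,dx\le\frac C{\ln r}. \tag{36}
$$

To prove it, note that $f\ge c/(1+|z-x|^2)$ for $|z-x|\le r$. Therefore

$$
\int_\Lambda\langle\Phi_x,e^{-\Xi}\Phi_x\rangle\,dx\le\Big\langle\sum_{z_i\in\Lambda}e^{-cY_i}\Big\rangle,\qquad Y_i=\sum_{j\ne i,\ z_{ij}\le r}\frac1{1+z_{ij}^2}.
$$

In a given configuration, let $J(t)$ be the number of electrons in $\Lambda$ with $Y_i\le t$. For each $R=1,2,4,\dots$ up to $r/2$, cover $\Lambda$ by at most $4L^2/R^2$ squares of side $R$. By the Schwarz inequality, at least $J^2R^2/4L^2$ ordered pairs of these electrons share a square, counting the pairs with $i=j$. Dividing by $R^2$ and summing over $R$, we find

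$$
J^2L^{-2}\ln r\le CJ(1+t).
$$

Hence

$$
\sum_{z_i\in\Lambda}e^{-cY_i}=c\int_0^\infty e^{-ct}J(t)\,dt\le \frac{CL^2}{\ln r}.
$$

The same estimate holds at $y=x+b$, and (33) gives (36).

We close with some comments on the scope of these results. The bounds (6) are averages over position, and they do not cover $m=\pm1$. That case is treated here only in the lowest Landau level. We have not proved that interacting ground states satisfy the condition in (35). Unlike eq.(1), our inequalities use the specific phases in (3). They therefore say nothing about order in $|\Psi|$ when this differs from $\Psi_B$, and they do not exclude the long range order of Read's operator [10].

Within these limits, the absence of a condensate in the bosonic representation of the FQHE does not depend on incompressibility. It persists in disordered samples and in compressible states, because moving one boson shifts the circulating current outside the range that gauge invariance allows in a ground state.

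REFERENCES

1. P.C. Hohenberg, Phys. Rev. **158**, 383 (1967);
2. S.M. Girvin and A.H. MacDonald, Phys. Rev. Lett. **58**, 1252 (1987);
3. S.C. Zhang, Int. J. Mod. Phys. B **6**, 25 (1992);
4. L. Pitaevskii and S. Stringari, arXiv:cond-mat/9210023. The assumption on the spectrum is discussed in their note 20;
5. W. Kohn, Phys. Rev. **123**, 1242 (1961);
6. F.J. Pauw, F.A. Palm, U. Schollwöck, A. Bohrdt, S. Paeckel and F. Grusdt, Phys. Rev. Res. **6**, 023180 (2024); F.J. Pauw, N. Goldman and F.A. Palm, arXiv:2608.24628;
7. B.I. Halperin, P.A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993). See also A. Stern and B.I. Halperin, arXiv:cond-mat/9502032, and N. Read, arXiv:cond-mat/9804294, where the Girvin-MacDonald power law is discussed for the Fermi-liquid-like state;
8. A. Sarma, arXiv:2609.37965. This work concerns the wave function with all its phases removed;
9. P. Bourgade, G. Dubach, L. Hartung and A. Keles, arXiv:2512.09123;
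10. N. Read, Phys. Rev. Lett. **62**, 86 (1989);
11. S.L. Sondhi and M.P. Gelfand, arXiv:cond-mat/9403094;
12. L. Spodyneiko, arXiv:2304.09927;
13. OpenAI, *A Fock-space inequality and the Laughlin spectral gap* and *Uniform Stability of the Spherical Laughlin Gap*, preprints, github.com/openai/math (2026);
14. L. Onsager, J. Phys. Chem. **43**, 189 (1939);
15. D. Bohm, Phys. Rev. **75**, 502 (1949); N. Byers and C.N. Yang, Phys. Rev. Lett. **7**, 46 (1961);
16. G. Vignale, Phys. Rev. B **51**, 2612 (1995);
17. H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), ch. 3;
18. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
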